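# Exact $c$-functions for Lovelock Flows Across Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a holographic $c$-function for renormalization group flows across dimensions in Lovelock gravity of any order, without expanding in the couplings. It is the $A$-type central charge of a warped AdS geometry matched to each radial slice. Its derivative is the null energy plus a quadratic form, which is non-negative below an explicit bound on the couplings. The flow may be non-separable, provided it is foliated by slices of constant generalized mean curvature. For separable flows we show that this $c$-function is unique, and we prove that the entanglement $c$-function of flows to AdS$_3$ is monotonic for curved internal spaces at small but finite coupling. We also extend monotonicity to general higher-curvature actions, to every order in the derivative expansion.

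## 1 Introduction and summary

In two, three and four dimensions, the irreversibility of renormalization group (RG) flow is expressed by the decrease of a central charge between fixed points [1–3]. Holography derives such statements from the null energy condition (NEC) in the bulk [4]. Higher-derivative terms sharpen the argument, because they separate the $A$-type central charge from other coefficients that coincide with it in Einstein gravity.

For domain walls, $c$-functions exact in the couplings are known in Gauss-Bonnet and quasi-topological gravity [5], in Lovelock gravity [6], and in other theories with second-order domain wall equations [7, 8]. For a generic action, the known theorem needs an energy condition that involves the curvature as well as the matter [9].

Less is known about flows across dimensions, in which a compactified CFT$_D$ flows to a CFT$_d$ [10]. In Einstein gravity a $c$-function was found in [11], and entropic versions were studied in [11, 12]. Deddo, Liu, Pando Zayas and Saskowski [13] added a Gauss-Bonnet term, and to our knowledge theirs is still the strongest higher-derivative result. It holds to first order in the coupling, for an Einstein internal space of which only the size changes. Their entanglement $c$-function was shown to be monotonic only for flat internal spaces. They left open both non-separable flows, such as those of [14], and actions with higher-order field equations.

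For non-separable geometries in Einstein gravity, Jokela et al. [15] recently proposed a covariant $c$-function related to that of Sahakian [16]. It depends on a choice of radial slicing, and its monotonicity is supported there by examples.

Here we prove a $c$-theorem that is exact in all Lovelock couplings and allows non-separable flows. We then treat curved internal spaces in the entropic approach, and general higher-curvature actions.

### 1.1 The holographic setup

We consider the action

$$
I=\frac{1}{16\pi G_N}\int d^{D+1}x\sqrt{-g}\,\sum_k\lambda_kL_k+I_{\rm matter},\qquad
L_k=\frac1{2^k}\,\delta^{M_1\cdots M_{2k}}_{N_1\cdots N_{2k}}R^{N_1N_2}{}_{M_1M_2}\cdots R^{N_{2k-1}N_{2k}}{}_{M_{2k-1}M_{2k}},
\tag{1.1}
$$

with $\lambda_1=1$ and Gauss-Bonnet coupling $\lambda_2=\alpha$. We set $G_N=1$ and write the field equations as $\mathcal G_{MN}=8\pi T_{MN}$. The matter is minimally coupled and otherwise arbitrary.

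A Poincaré-invariant metric foliated by slices $\mathbb R^{1,d-1}\times M$, with $d\ge2$ and $M$ closed of dimension $n=D-d$, can be written as

$$
ds^2=N^2dr^2+w^2ds^2_{1,d-1}+\gamma_{ij}\,d\phi^id\phi^j .
\tag{1.2}
$$

The functions $N$, $w$ and $\gamma_{ij}$ depend on both $r$ and $\phi$. The UV lies at large $r$, and a dot denotes $\partial_r$. The only component of the NEC that we use is

$$
\mathcal E\equiv\mathcal G^r{}_r-\mathcal G^t{}_t\ge0 .
\tag{1.3}
$$

We call a flow *separable* if $N=1$, $w=e^{A(r)}$ and $\gamma=e^{2B(r)}g$, where $g$ has constant sectional curvature $\kappa/\ell^2$. For these flows, which are the main subject of [13], we write

$$
x=\dot A,\qquad y=\dot B,\qquad \rho=\kappa e^{-2B}/\ell^2,\qquad V=e^{nB}\,{\rm Vol}(g).
\tag{1.4}
$$

To each slice we try to attach a warped AdS$_{d+1}\times M$ geometry containing a slice with the same induced metric and the same Brown-York tension. We call the slice *uniform* if a single AdS radius $1/\chi$ achieves this at every point of $M$. The $c$-function is the $A$-type central charge of that geometry. Our main result is that, along any foliation by uniform slices,

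$$
\dot c=\chi^{-d}\int_M N w^d\sqrt\gamma\,\big(\mathcal E+q\big),
\tag{1.5}
$$

where $q$ is a quadratic form in the mismatch of the two extrinsic curvatures. It is non-negative when an averaged kinetic matrix of the metric has the same signature as in Einstein gravity. A sufficient condition is

$$
\sum_{k\ge2}k\,|\lambda_k|\,(D-1)_{2k-1}\;\mu^{k-1}<1 .
\tag{1.6}
$$

Here $(m)_j=m(m-1)\cdots(m-j+1)$, and $\mu$ is a local curvature scale defined in (2.17). Nothing is truncated in (1.5).

Section 2 derives these statements and discusses when uniform slicings exist. Section 3 treats the fixed points and shows that $c$ is unique for separable flows. Section 4 deals with entanglement entropy and Section 5 with general actions. We conclude in Section 6, and Appendix A contains three technical arguments.

## 2 Lovelock gravity and the NEC

### 2.1 Two-derivative flows

For a separable flow in Einstein gravity, define

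$$
X_0=x+\frac{ny}{d-1},\qquad \beta=\frac{n(D-1)}{d-1}.
$$

The null energy is $\mathcal E_0=-(d-1)\dot X_0+nyX_0-\beta y^2$. The $c$-function of [11] is $VX_0^{1-d}$, and it obeys

$$
\frac{d}{dr}\big(VX_0^{1-d}\big)=VX_0^{-d}\big(\mathcal E_0+\beta y^2\big).
\tag{2.1}
$$

The mean curvature of a constant-time section of the slice is $(d-1)X_0$. The same section would have this mean curvature inside AdS$_{d+1}\times M$ of radius $1/X_0$, whose central charge is $VX_0^{1-d}$. This is the interpretation that we will generalize.

### 2.2 A first example: AdS$_5\to$ AdS$_3$

Take $D=4$ and $d=2$, with any $\alpha$ and $\kappa$. The null energy given in [13], which also follows from (2.8) below, can be written as

$$
\mathcal E=-\dot{\mathcal T}+2y(\mathcal T_2-\mathcal T),\qquad
\mathcal T=x+2y+4\alpha x(\rho-y^2),\qquad
\mathcal T_2=2x+y-4\alpha x^2y .
\tag{2.2}
$$

Second derivatives enter only through $\dot{\mathcal T}$, so it is $\mathcal T$ that should be matched. On AdS$_3\times M$ of radius $1/X$ it equals $(1+4\alpha\rho)X$. We therefore set

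$$
X=\frac{\mathcal T}{1+4\alpha\rho},\qquad c=\frac{V(1+4\alpha\rho)}{X}.
\tag{2.3}
$$

Using $\dot V=2yV$ and $\dot\rho=-2y\rho$, one finds $\dot c=VX^{-2}[\mathcal E+2y(2X-\mathcal T_2)]$, that is,

$$
\dot c=\frac V{X^2}\left[\mathcal E+2y^2\left(\frac{4(1-2\alpha xy)}{1+4\alpha\rho}-1+4\alpha x^2\right)\right].
\tag{2.4}
$$

This is exact, and the coefficient of $y^2$ is positive over a finite range of $\alpha$.

### 2.3 The NEC in arbitrary dimensions

It is convenient to use double forms, namely tensors with $p$ antisymmetric upper and $p$ antisymmetric lower indices. The product of two double forms is their tensor product, antisymmetrized with unit weight in each set of indices. It is commutative and associative, and all products and powers of tensors below are of this kind. Define

$$
\langle\omega\rangle=\delta^{a_1\cdots a_p}_{b_1\cdots b_p}\,\omega^{b_1\cdots b_p}{}_{a_1\cdots a_p},\qquad
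\mathcal R=\tfrac12R^{ab}{}_{cd},\qquad \Lambda(s)=\sum_k\lambda_ks^k ,
$$

so that $L_k=\langle\mathcal R^k\rangle$.

We use two standard results. The first [17] is that, for any metric $h$,

$$
\delta\big(\sqrt{|h|}\,\langle\mathcal R^k\rangle\big)=\sqrt{|h|}\,\langle u\,\mathcal R^k\rangle+\text{divergence},\qquad u=\tfrac12h^{-1}\delta h .
\tag{2.5}
$$

From now on $h$ is the metric of a slice, $\mathcal R$ its intrinsic curvature, and $K=h^{-1}\dot h/2N$ its extrinsic curvature. The second result [18] is that, up to a total derivative,

$$
\sqrt{-g}\sum_k\lambda_kL_k=N\sqrt{-h}\,\big\langle\Lambda(\mathcal R-K^2)+2K\pi(K)\big\rangle,\qquad
\pi(K)=\int_0^1\!ds\,K\Lambda'(\mathcal R-s^2K^2).
\tag{2.6}
$$

As polynomials in the commuting variable $K$, we have $\pi'(K)=\Lambda'(\mathcal R-K^2)$. The $K$-derivative of the expression in angle brackets in (2.6) is therefore $2\pi(K)$.

Let $P$ project onto $\mathbb R^{1,d-1}$, and let $\langle\cdot\rangle_*$ denote the contraction with the time direction omitted. The $d$ directions are equivalent, so a Poincaré-invariant $\omega$ obeys

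$$
\langle P\omega\rangle=d\,\langle\omega\rangle_* .
\tag{2.7}
$$

The quantity $\mathcal T=\langle\pi(K)\rangle_*$ is proportional to the Brown-York stress tensor along $\mathbb R^{1,d-1}$, and we call it the tension.

Now vary one half of the integral of (2.6), per unit volume of $\mathbb R^{1,d-1}$, by

$$
\delta w=\zeta(r)\,w,\qquad \delta N=-d\,\zeta(r)\,N ,
$$

where $\zeta$ has compact support. Covariantly, the result is

$$
-\tfrac12\int\sqrt{-g}\,\mathcal G^{MN}\delta g_{MN}=d\int\sqrt{-g}\,\zeta\,\mathcal E .
$$

On the right of (2.6), the measure $N\sqrt{-h}$ is unchanged. So is $\mathcal R$, since on each slice $w$ is rescaled by a constant. The only variation is $\delta K=d\,\zeta K+\dot\zeta P/N$. Equating the two results gives

$$
\int_MNw^d\sqrt\gamma\;\mathcal E=\int_MNw^d\sqrt\gamma\,\langle K\pi(K)\rangle-\dot\Pi,\qquad
\Pi\equiv\int_Mw^d\sqrt\gamma\,\langle\pi(K)\rangle_* .
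\tag{2.8}
$$

This holds for every metric of the form (1.2).

### 2.4 The matched AdS geometry

Fix a slice metric $h=(w,\gamma)$ and a constant $\chi>0$. The warped geometry

$$
ds^2=w(\phi)^2\,\frac{dz^2+ds^2_{1,d-1}}{\chi^2z^2}+\gamma
$$

contains, at $z=1/\chi$, a slice with metric $h$ and extrinsic curvature

$$
K_0=\frac{\chi}{w}\,P .
\tag{2.9}
$$

The intrinsic curvature of $h$ is $\mathcal R=\mathcal R_M-2P\,\nabla\nabla w/w-P^2|\nabla w|^2/w^2$. Giving the flat factor a constant curvature $-\chi^2$ would add $-K_0^2$ to this expression. Hence $\mathcal R-K_0^2$, with the time direction omitted, is the intrinsic curvature of the warped product $H^{d-1}\times_wM$, where $H^{d-1}$ has radius $1/\chi$. Define

$$
S(\chi,h)=\int_Mw^{d-1}\sqrt\gamma\,\big\langle\Lambda'(\mathcal R-K_0^2)\big\rangle_*,\qquad
W(\chi,h)=d\int_0^\chi S(\chi',h)\,d\chi' .
\tag{2.10}
$$

Then $S/4$ is the Jacobson-Myers entropy [19] of $H^{d-1}\times_wM$ per unit volume of $H^{d-1}$.

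The key property of $W$ is that it generates the momentum of the matched geometry. For any variation of $(w,\gamma)$ at fixed $\chi$,

$$
\delta W=\int_Mw^d\sqrt\gamma\,\langle u\,\pi(K_0)\rangle .
\tag{2.11}
$$

To prove this, note that both sides vanish at $\chi=0$. Since $\partial_\chi\pi(K_0)=P\Lambda'(\mathcal R-K_0^2)/w$, equation (2.7) shows that the $\chi$-derivative of the right side is

$$
d\int_Mw^{d-1}\sqrt\gamma\,\big\langle u\,\Lambda'(\mathcal R-K_0^2)\big\rangle_* .
$$

By (2.5), applied to $H^{d-1}\times_wM$, this equals $d\,\delta S=\partial_\chi\delta W$. The divergence in (2.5) drops out, because it is that of a vector field invariant under the isometries of $H^{d-1}$, and $M$ is closed. This establishes (2.11).

Under a common constant rescaling of $\chi$ and $w$, the function $W$ is homogeneous of degree $d$. Euler's relation, together with (2.11) for $u=P$, gives

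$$
\int_Mw^d\sqrt\gamma\,\langle\pi(K_0)\rangle_*=W-\chi S .
\tag{2.12}
$$

### 2.5 Monotonicity

A slice is uniform if, for some constant $\chi>0$,

$$
\langle\pi(K)\rangle_*=\langle\pi(K_0)\rangle_*\quad\text{at every point of }M.
\tag{2.13}
$$

Suppose that all slices in some range of $r$ are uniform, with $\chi(r)$ smooth. We define

$$
c=\chi^{1-d}S(\chi,h)=\chi^{-d}\big(W(\chi,h)-\Pi\big),
\tag{2.14}
$$

where the second equality follows from (2.12) and (2.13).

The last expression is stationary in $\chi$ at fixed $h$ and $\Pi$, since its $\chi$-derivative is $d\,\chi^{-d-1}(\chi S-W+\Pi)=0$. Thus $\dot\chi$ does not appear in $\dot c$. Using (2.11) with $u=NK$, and eliminating $\dot\Pi$ with (2.8), we obtain (1.5) with

$$
q=\big\langle K\big(\pi(K_0)-\pi(K)\big)\big\rangle .
$$

To find the sign of $q$, let $\Delta K=K-K_0$ and $K_s=K_0+s\,\Delta K$. On Poincaré-invariant symmetric tensors, define the bilinear form

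$$
\mathcal B(u,v)=\int_0^1ds\,\big\langle uv\,\Lambda'(\mathcal R-K_s^2)\big\rangle .
\tag{2.15}
$$

The integrand is half the Hessian of (2.6) with respect to $K$, with the measure removed. In Einstein gravity it is the DeWitt form ${\rm tr}\,u\,{\rm tr}\,v-u^a{}_bv^b{}_a$.

Because $\pi'=\Lambda'(\mathcal R-K^2)$, we have $\langle u(\pi(K)-\pi(K_0))\rangle=\mathcal B(u,\Delta K)$. Condition (2.13) therefore reads $\mathcal B(P,\Delta K)=0$. Since $K_0$ is proportional to $P$,

$$
q=-\mathcal B(K,\Delta K)=-\mathcal B(\Delta K,\Delta K).
$$

We now impose the signature condition

$$
\mathcal B(P,P)>0,\qquad \mathcal B(u,u)\le0\ \text{ for all traceless }u .
\tag{2.16}
$$

If $\mathcal B(\Delta K,\Delta K)$ were positive, the orthogonal pair $P,\Delta K$ would span a plane on which $\mathcal B$ is positive definite. Every plane contains a non-zero traceless tensor, which contradicts (2.16). Hence $q\ge0$, and we have proved our main result:

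*In any Lovelock theory, let the metric (1.2) obey the NEC and be foliated by uniform slices satisfying (2.16). Then the function (2.14) satisfies (1.5), and it is non-increasing towards the IR.*

Appendix A.1 shows that (2.16) follows from (1.6) with

$$
\mu=\|\mathcal R\|+\max\big(\|K\|,\|K_0\|\big)^2 ,
\tag{2.17}
$$

where $\|\cdot\|$ is the largest absolute eigenvalue. This bound is imposed pointwise and involves no derivatives of the extrinsic or intrinsic curvature.

### 2.6 Homogeneous and separable flows

Suppose that a symmetry of (1.2) acts transitively on $M$, as happens for products of spheres or for squashed cosets with running shape. Then (2.13) is a single polynomial equation for $X=\chi/w$, and any positive root makes the slice uniform. We take the root connected to the Einstein value. Equation (1.5) becomes

$$
\dot c=VX^{-d}(\mathcal E+q).
\tag{2.18}
$$

For separable flows, let $Q$ project onto $M$. Then $K=xP+yQ$, $\mathcal R=\rho Q^2$ and $\langle P^iQ^j\rangle_*=(d-1)_i(n)_j$. The tension is a polynomial $\mathcal T(x,y,\rho)$, and

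$$
\mathcal T(X,0,\rho)=\mathcal T(x,y,\rho),\qquad
c=\frac{V}{X^{d-1}}\sum_{k\ge1} k\lambda_k\sum_{j=0}^{k-1}\binom{k-1}{j}(d-1)_{2j}\,(n)_{2k-2-2j}\,(-X^2)^j\rho^{\,k-1-j}.
\tag{2.19}
$$

For $n=0$ we have $X=x$, and this is the domain wall function of [5, 6].

In Gauss-Bonnet gravity, with $\tilde R=n(n-1)\rho$,

$$
\begin{aligned}
\mathcal T&=(d-1)x+ny+2\alpha\tilde R\,\big[(d-1)x+(n-2)y\big]-4\alpha\sum_{j=0}^3\binom{d-1}{j}\binom{n}{3-j}x^jy^{3-j},\\
c&=VX^{1-d}\big[1+2\alpha\tilde R-2\alpha(d-1)(d-2)X^2\big].
\end{aligned}
\tag{2.20}
$$

Only the scalar curvature of $M$ enters the contractions, so (2.20) holds whenever $g$ has constant scalar curvature. To first order in $\alpha$ it agrees with the function of [13], up to a relative term proportional to $\alpha y^3/X_0$. That is the term controlled by their free parameters.

### 2.7 Non-separable flows

Without homogeneity, (2.13) is a second-order equation for the position of the slice, and so it selects the radial direction. In Einstein gravity it states that $w$ times the mean curvature of a constant-time section is constant. In that limit $c$ is, up to normalization, the function of [15] evaluated on this slicing. Extracting monotonic quantities from constant mean curvature surfaces is a classical idea in general relativity [20].

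Appendix A.2 proves two existence statements. First, a strictly stable uniform slice belongs to a local uniform foliation. Second, consider a homogeneous flow on which $\dot\chi>0$ and the linearization of (2.13) is elliptic and non-degenerate in $\chi$. Then every sufficiently small Poincaré-invariant deformation of it, supported in a compact range of $r$, has a global uniform foliation.

These deformations need not preserve any symmetry of $M$. They preserve (1.6), and they preserve the NEC if it holds strictly on their support.

## 3 Fixed point limits and uniqueness

### 3.1 The IR limit

On a warped AdS$_{d+1}\times M$ geometry, the Poincaré slices have $K=K_0$ and are uniform. By Section 2.4, $c/4$ is the Jacobson-Myers entropy of $H^{d-1}\times_wM$ per unit volume of the unit hyperbolic space.

This surface is the bifurcation surface of the hyperbolic horizon, so the entropy is Wald's. Its density is the $A$-type central charge for even $d$, and is proportional to the sphere free energy for odd $d$ [5, 21]. If the slices approach those of an IR fixed point, then

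$$
c\to a_{\rm IR},
$$

exactly in the couplings. For example, (2.20) gives

$$
a_{\rm IR}=VL_{\rm IR}^{d-1}\left[1+2\alpha\tilde R-\frac{2\alpha(d-1)(d-2)}{L_{\rm IR}^2}\right].
\tag{3.1}
$$

If the slices also approach a warped AdS$_{d+1}$ geometry in the UV, the same theorem gives $a_{\rm UV}\ge a_{\rm IR}$ directly in $D+1$ dimensions, without a consistent truncation.

### 3.2 Uniqueness

For separable flows, *any $C^1$ function of $(B,x,y)$ whose monotonicity follows from $\mathcal E\ge0$ alone is a function of $c$*. This holds near any point with $y=0$, $x>0$ and $\partial_x\mathcal T\ne0$.

By (2.8), $\mathcal E$ equals $-\dot x\,\partial_x\mathcal T-\dot y\,\partial_y\mathcal T$ plus a function of $(B,x,y)$. The values of $\mathcal E$ and $\dot y$ at a point can thus be prescribed independently. Moreover, (2.18) gives $\partial_xc\neq0$, so $(B,c,y)$ are local coordinates. A candidate $C(B,c,y)$ obeys

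$$
\dot C=y\,\partial_BC+VX^{-d}(\mathcal E+q)\,\partial_cC+\dot y\,\partial_yC .
\tag{3.2}
$$

Since $\dot y$ is arbitrary, $\dot C\ge0$ requires $\partial_yC=0$. Now let $\mathcal E\to0$. We have $q=O(y^2)$, while $y$ can have either sign, so $\partial_BC=0$. This proves the claim. Requiring $C=a_{\rm IR}$ at $y=0$ then gives $C=c$.

Some condition on the couplings is unavoidable. Where $q<0$, the factor $\mathcal E+q$ takes both signs, so $\partial_cC=0$ as well. In the example (2.4) this happens near $y=\rho=0$ if $4\alpha x^2<-3$.

### 3.3 The UV divergence

Consider a separable flow with $e^A\sim e^B\sim L/z$ in the UV, where $L=L_{\rm UV}$. Then $\rho\to0$, and $X$ tends to the root $X_{\rm UV}$ of $\mathcal T(X,0,0)=\mathcal T(1/L,1/L,0)$. Equation (2.19) gives a pole of order $n$,

$$
z^nc\to{\rm Vol}(g)\,L^nX_{\rm UV}^{1-d}\sum_kk\lambda_k(d-1)_{2k-2}(-X_{\rm UV}^2)^{k-1}
\equiv\frac{{\rm Vol}(g)}{Z}\left(\frac{d-1}{D-1}\right)^{d-1}a_{\rm UV}.
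\tag{3.3}
$$

Here $a_{\rm UV}=L^{D-1}\sum_kk\lambda_k(D-1)_{2k-2}(-L^{-2})^{k-1}$. The factor $Z$ is a smooth function of the couplings $\hat\lambda_k=\lambda_kL^{2-2k}$, $k\ge2$, and equals $1$ in Einstein gravity.

In [13] a free parameter was used to remove $Z$ at first order. By Section 3.2, such freedom requires an assumption on second derivatives. Suppose then that, along the flow,

$$
L|x|,\ L|y|,\ L^2|\rho|,\ L^2|\dot x|,\ L^2|\dot y|\le C_0,\qquad LX_0\ge1/C_0 .
\tag{3.4}
$$

Every smooth flow with $X_0>0$ that approaches its fixed points with two derivatives obeys this for some $C_0$. Appendix A.3 proves the following.

*Let $\Xi(x,y,\rho,\hat\lambda)$ be smooth, divisible by $y^3$, and zero at $\hat\lambda=0$. There is an $\epsilon_0>0$, depending only on $D$, $d$, $C_0$ and $\Xi$, such that $c\,(1+\Xi)$ is monotonic on all flows obeying (1.3) and (3.4) with $|\hat\lambda|\le\epsilon_0$.*

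The choice $\Xi=(Z-1)L^3y^3$ therefore gives, at finite coupling, a monotonic function that tends to $a_{\rm IR}$ and whose pole coefficient is $a_{\rm UV}$ times a factor independent of the couplings.

## 4 Holographic entanglement entropy

### 4.1 AdS$_{D+1}\to$ AdS$_3$

Take a separable flow with $d=2$ and any $\kappa$. The entangling region is an interval of length $2R$ times $M$. As in [13], we consider connected surfaces $\xi(r)$ that wrap $M$, where $\xi$ is the coordinate along the interval. Their induced metric is

$$
\frac{dr^2}{\cos^2\theta}+e^{2B}g,\qquad \tan\theta=e^A\dot\xi .
$$

The entropy is the Jacobson-Myers functional $\frac14\int\langle\Lambda'(\mathcal R)\rangle$ with its Dirichlet boundary term [22].

This is a Lovelock action for the induced metric, and $\xi$ enters it only through the lapse $1/\cos\theta$. The derivative of (2.6) with respect to the lapse is $\sqrt{-h}\,\langle\Lambda(\mathcal R-K^2)\rangle$. Replacing $\Lambda$ by $\Lambda'$, we obtain the first integral

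$$
p=e^AV\sin\theta\;H(\rho-y^2\cos^2\theta),\qquad H(s)=\sum_kk\lambda_k(n)_{2k-2}\,s^{k-1}.
\tag{4.1}
$$

The two halves of the surface give $dS_{\rm EE}=\frac12p\,dR$, so

$$
c_{\rm EE}\equiv R\,\partial_RS_{\rm EE}=\tfrac12pR .
$$

Assume (3.4) and small $\hat\lambda$. Write $H$ and $H'$ for the values at $s=\rho$, and let $b(r)=e^AVH$. Then

$$
X_1\equiv\dot b/b=x+ny-2\rho yH'/H
$$

is bounded below by a positive constant. The variable $v=p/b$ thus decreases from $1$ at the turning point to $0$ at the boundary.

Put $\tau=\cos^2\theta$ and $H(\rho-y^2\tau)/H=1-\tau\eta$, so that $\eta=y^2H'/H+O(y^4)$. Equation (4.1) becomes $v^2=(1-\tau)(1-\tau\eta)^2$. For small $\hat\lambda$ this determines $\tau$ as a smooth function of $v^2\in[0,1]$, and it gives

$$
\tan\theta=\frac{Jv}{\sqrt{1-v^2}},\qquad J^2=1+\frac{2\eta-\tau\eta^2}{(1-\tau\eta)^2}.
$$

Since $R=\int e^{-A}\tan\theta\,dr$ and $dr=-dv/(vX_1)$,

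$$
c_{\rm EE}=\frac12\int_0^1\frac{v\,dv}{\sqrt{1-v^2}}\;\frac{VHJ}{X_1}\bigg|_{b(r)=p/v}.
\tag{4.2}
$$

In the UV, $V$ grows like $v^{-n/(n+1)}$, so the integral converges.

### 4.2 Relation to the local $c$-function

For $d=2$, equation (2.19) gives $c=VH/X$ and $X=\mathcal T/H$, where

$$
\mathcal T=xH(\rho-y^2)+y\,(nH-2\rho H')+O(y^3).
$$

Using $x=X_1+O(y)$, we find

$$
\frac X{X_1}=1-\frac{y^2H'}{H}+O(y^3),\qquad J=1+\frac{y^2H'}{H}+O(y^4).
$$

The $y^2$ terms cancel in the product. Hence $VHJ/X_1=c\,(1+\Xi_v)$, where $\Xi_v$ is smooth, divisible by $y^3$ and zero at $\hat\lambda=0$. Thus

$$
c_{\rm EE}=\frac12\int_0^1\frac{v\,dv}{\sqrt{1-v^2}}\;\big[c\,(1+\Xi_v)\big]_{b(r)=p/v}.
\tag{4.3}
$$

This extends the relation found in [13] for $\kappa=0$ at first order in $\alpha$. The result of Section 3.3 applies uniformly for $v\in[0,1]$, so the integrand is non-decreasing in $r$. Therefore $c_{\rm EE}$ is non-decreasing in $p$, and it tends to $a_{\rm IR}/2$ as $p\to0$.

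Several values of $p$ may give the same half-length $R_*$. The entropies of two such surfaces differ by $\frac12\int_{p_1}^{p_2}(R_*-R(p))\,dp$. Also, (4.2) shows that $R\to\infty$ as $p\to0$ and $R\to0$ as $p\to\infty$. The surface of least entropy therefore minimizes $R_*p-\int^pR(p')\,dp'$, and the minimizer is non-increasing in $R_*$. We conclude:

*For every $\kappa$ and every Lovelock theory with $|\hat\lambda|\le\epsilon_0(D,C_0)$, the NEC and (3.4) imply that $c_{\rm EE}$ is non-increasing in $R$, including across transitions between these surfaces.*

A hypothesis beyond the NEC is to be expected, since Myers and Singh found that the NEC alone does not suffice for strips in Gauss-Bonnet domain walls [23].

## 5 General higher-derivative actions

Finally, consider $\mathcal L=R+\lambda_0+\sum_{m\ge1}\epsilon^m\mathcal L_m$, with finitely many terms. Each $\mathcal L_m$ is any scalar formed by contracting the Riemann tensor and its covariant derivatives with the metric. This includes Ricci-squared terms and the quasi-topological density that could not be treated in [13]. We restrict to separable flows with $X_0>0$, and write $\mathcal E=\mathcal E_0+\sum_m\epsilon^m\mathcal E_m$.

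We work with polynomials in $y$, $\dot X_0$ and their derivatives, with coefficients smooth in $(B,X_0)$. Let $\mathcal I$ be the ideal of those that vanish on every AdS$_{d+1}\times M$. It is generated by $y$, $\mathcal E_0$ and their derivatives, and the $r$-derivative of any of our functions lies in it.

*For every $j\geq0$ there is a local function $c_j$, equal to the $A$-type central charge at fixed points, such that*

$$
\dot c_j=VX_0^{-d}\Big[(1+\epsilon\sigma)\,\mathcal E+\beta\,(y+\epsilon\nu)^2+\epsilon^{j+1}\Omega\Big],
\qquad \sigma,\nu\in\mathcal I[\epsilon],\quad\Omega\in\mathcal I^2[\epsilon].
\tag{5.1}
$$

In the regime of validity of the expansion, $1+\epsilon\sigma>0$. The NEC then makes $c_j$ monotonic up to terms of the order neglected in an action truncated at $\epsilon^j$.

The proof adapts two ideas from black hole mechanics: the linearized second law [24], and completing the square order by order [25].

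### 5.1 The linear terms

On a warped product, $V\mathcal L_m$ is a covariant scalar built from $B$ and a $(d+1)$-dimensional metric. Split the Riemann tensor of that metric into its scalar curvature $R$ and a remainder $Y$. Call $Y$, $\nabla R$, $\nabla B$ and their covariant derivatives *small*, since on the flow their components lie in $\mathcal I$.

The terms with no small factor form a function $f(R,B)$. The complete trace of $Y$ vanishes, so a term with exactly one small factor has the form $f_1(R,B)\nabla_aJ^a$ with $J^a$ small. After integration by parts it has two small factors. The Lagrangian is therefore equivalent to $f(R,B)+\mathcal Q$, with $\mathcal Q\in\mathcal I^2$ on the flow.

The $f(R)$ field equations show that $f$ contributes

$$
-(d-1)\dot x\,f_R+x\dot f_R-\ddot f_R
\tag{5.2}
$$

to $V\mathcal E_m$, where $f_R=\partial f/\partial R$.

For $\mathcal Q$ we use the variation of Section 2.3. It preserves the measure, rescales each proper radial derivative by $1+d\,\zeta$, and gives $\delta x=e^{-dA}\partial_r(e^{dA}\zeta)$. Eliminating $\dot\zeta$ in favor of $\delta x$, we see that $\delta\mathcal Q$ is $\zeta$ times an element of $\mathcal I^2$, plus elements of $\mathcal I$ times $\delta x$ and its derivatives. Integrating by parts, $\mathcal Q$ contributes to $V\mathcal E_m$ only the $r$-derivative of an element of $\mathcal I$, plus an element of $\mathcal I^2$.

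Modulo $\mathcal I^2$, any of our functions that multiplies the derivative of an element of $\mathcal I$ can be moved inside that derivative. Substituting $x=X_0-ny/(d-1)$ in (5.2), we therefore obtain

$$
VX_0^{-d}\mathcal E_m=\frac d{dr}\big(X_0^{1-d}f_R+\iota_m\big)\mod\mathcal I^2,\qquad \iota_m\in\mathcal I .
\tag{5.3}
$$

At a fixed point, $X_0^{1-d}f_R$ is the contribution of $\mathcal L_m$ to the Wald entropy of Section 3.1, because $\mathcal Q$ is quadratic in quantities that vanish there. Multiplying (5.3) by $\epsilon^m$, summing, and adding (2.1) proves (5.1) for $j=0$, with $\sigma=\nu=0$.

### 5.2 Completing the square

Assume (5.1) at order $j-1$, with remainder $\epsilon^j\Omega$. Each term of $\Omega|_{\epsilon=0}$ is an element of $\mathcal I$ times $y$, $\mathcal E_0$ or one of their derivatives. Moving those derivatives onto the other factors gives

$$
VX_0^{-d}\,\Omega|_{\epsilon=0}=VX_0^{-d}\big(\sigma_j\mathcal E_0+2\beta\nu_jy\big)+\dot\omega_j,
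\qquad\sigma_j,\nu_j\in\mathcal I,\quad\omega_j\in\mathcal I^2 .
$$

Set $c_j=c_{j-1}-\epsilon^j\omega_j$, and shift $\epsilon\sigma$ by $\epsilon^j\sigma_j$ and $\epsilon\nu$ by $\epsilon^j\nu_j$. What remains is

$$
\epsilon^j\big(\Omega-\Omega|_{\epsilon=0}\big)+\epsilon^j\sigma_j(\mathcal E_0-\mathcal E)-2\beta\epsilon^{j+1}\nu\nu_j-\beta\epsilon^{2j}\nu_j^2 ,
$$

which lies in $\epsilon^{j+1}\mathcal I^2[\epsilon]$. Since $\omega_j$ vanishes at fixed points, the value of the $c$-function there is unchanged. This completes the induction.

## 6 Conclusions

The perturbative $c$-function of [13] is, up to its free parameters, the first term of an exact one: the central charge of the AdS geometry that matches the tension of each slice. In this form it extends to all Lovelock theories and to non-separable flows. For separable flows it is unique, and it controls the entanglement $c$-function of flows to AdS$_3$ for any sign of the internal curvature.

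Several limitations remain. Without homogeneity, the uniform foliation is a hypothesis, which we have verified only locally and for deformations of homogeneous flows. Far from these it may degenerate, and a weak formulation that allows the slices to jump would be needed.

The entanglement result is restricted to $d=2$, and its threshold $\epsilon_0$ is not explicit, unlike (1.6). For general actions, (5.1) gives monotonicity to every order in the derivative expansion, but not an exact inequality. All of our results assume minimally coupled matter obeying the classical NEC.

## A Technical details

### A.1 A bound on the kinetic matrix

The mixed components of Poincaré-invariant tensors are unchanged if $\mathbb R^{1,d-1}$ is replaced by $\mathbb R^d$, so we may use Euclidean norms. Write $|u|^2=u^a{}_bu^b{}_a$. By (2.17), $\omega=\mathcal R-K_s^2$ has operator norm at most $\mu$ for $0\le s\le1$.

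Let $\mathcal A$ be the antisymmetrizer on $2k$ indices, and let $u_i$ denote $u$ acting on the $i$-th index. Then

$$
\langle uv\,\omega^{k-1}\rangle=(2k)!\;{\rm Tr}\big[\mathcal A\,u_1\,(1\otimes1\otimes\omega^{\otimes(k-1)})\,v_2\,\mathcal A\big],
$$

where the operators inside the trace are composed in the ordinary way. The Hilbert-Schmidt norm of $\mathcal Au_1$ satisfies $(2k)!\,\|\mathcal Au_1\|_{\rm HS}^2=(D-1)_{2k-1}|u|^2$. The Cauchy-Schwarz inequality therefore gives

$$
|\langle uv\,\omega^{k-1}\rangle|\le(D-1)_{2k-1}\,\mu^{k-1}|u||v| .
$$

So $\mathcal B$ differs from the DeWitt form by at most $\eta_0|u||v|$, where $\eta_0$ is the left side of (1.6). If $\eta_0<1$, then $\mathcal B(u,u)\le-(1-\eta_0)|u|^2$ for traceless $u$, and $\mathcal B(P,P)\ge d(d-1-\eta_0)>0$. This is (2.16).

### A.2 Existence of uniform slicings

Displace a uniform slice along its normal by a function $\psi$ on $M$, and let

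$$
\Phi(\psi,\chi)=\langle\pi(K)-\pi(K_0)\rangle_*
$$

on the displaced slice. By the Gauss equation, $\mathcal R$ is the tangential bulk curvature plus $K^2$, so $\Phi$ is of second order in $\psi$. Its linearization $\mathcal J$ has principal part $-a^{ij}\nabla_i\nabla_j$, with $a^{ij}=\gamma^{ij}$ in Einstein gravity.

Assume that $a^{ij}$ is positive definite and that $\partial_\chi\Phi<0$. These are the ellipticity and non-degeneracy conditions of Section 2.7. Both hold when the couplings are small compared with the curvature scale. Call the slice *strictly stable* if, in addition, $\mathcal J\psi_+>0$ for some $\psi_+>0$.

On such a slice, the maximum principle applied to $\psi/\psi_+$ shows that $\mathcal J$ is injective and that $\mathcal J\psi>0$ implies $\psi>0$. Since $\mathcal J$ has index zero, it is an isomorphism $C^{2,1/2}(M)\to C^{0,1/2}(M)$. The implicit function theorem gives uniform slices $\psi(\chi)$, which are smooth by elliptic regularity and satisfy

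$$
\partial_\chi\psi=-\mathcal J^{-1}\partial_\chi\Phi>0 .
$$

They therefore foliate a neighborhood of the original slice.

For a homogeneous flow, choose $N=1$. Differentiating $\Phi=0$ along $r$ gives $\mathcal J1=-\dot\chi\,\partial_\chi\Phi$, so every slice is strictly stable if $\dot\chi>0$.

Now apply the implicit function theorem with the bulk metric, in the $C^5$ topology, as a further parameter. This can be done uniformly over a compact range of $\chi$ whose slices cover a neighborhood of the support of the deformation. The deformed slices depend on $\chi$ in a way that is $C^1$-close to the original family, so they still form a foliation. Away from the support, local uniqueness shows that they coincide with the original slices. The foliation is therefore global.

### A.3 Cubic deformations

Set $L=1$. The bounds (3.4) confine $(x,y,\rho)$ to a compact set on which $X_0\ge1/C_0$. For small $\hat\lambda$, the implicit function theorem makes $X$ a smooth function on this set, bounded above and away from zero.

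Since $X=x$ at $y=0$, the tensor $\Delta K$ is divisible by $y$, and $q/y^2$ is smooth. At $\hat\lambda=0$ it equals $\beta$. By compactness, $q\ge\beta y^2/2$ for small $\hat\lambda$.

Write $\Xi=y^3\Xi_1$, where $\Xi_1$ and its first derivatives in $(x,y,\rho)$ are $O(|\hat\lambda|)$. Using $\dot\rho=-2y\rho$ and the bounds on $\dot x$ and $\dot y$, we obtain $|\dot\Xi|\le C_1|\hat\lambda|y^2$. The ratio $c/V$ is also bounded. Hence (2.18) and $\mathcal E\ge0$ give

$$
\frac d{dr}\big[c\,(1+\Xi)\big]\ge Vy^2\left[\tfrac12\beta(1+\Xi)X^{-d}-C_2|\hat\lambda|\right],
$$

with constants that depend only on $D$, $d$, $C_0$ and $\Xi$. The right side is non-negative for sufficiently small $|\hat\lambda|$. The estimates are uniform if $\Xi$ depends smoothly on a further parameter in a compact interval.
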